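\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}

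\title{Resolution of linear $\bZ/p^2$-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} We prove that the quotient of an affine space of any dimension by a linear action of $\bZ/p^2$ in characteristic $p$ admits a projective log resolution. The same holds for $p^2$-fold cyclic powers of smooth quasi-projective varieties. We remove the wild part of the singularities with two canonical weighted blow-ups. The second one is dictated by a normal form for the non-linear $\bZ/p$-action that remains after the first. The discrepancies of the two exceptional divisors account for the two inequalities that Tanno and Yasuda obtained by motivic integration.
\end{quote}

\tableofcontents

\section{Introduction}

Throughout, $k$ denotes an algebraically closed field of characteristic $p>0$. This article concerns the existence of resolutions of singularities for quotients $V/G$, where $V$ is a representation over $k$ of a finite group $G$.

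When $p$ does not divide $|G|$, resolutions exist in every dimension \cite{Bergh, Buonerba, BR}. Wild quotients are much less understood. They are rarely Cohen--Macaulay \cite{ES}, and their resolutions are already intricate for surfaces \cite{IS, OW}. The general theorem of Cossart and Piltant \cite{CP} covers dimension at most three. In arbitrary dimension, Fan and Li \cite{FL} recently treated $G=\bZ/p$: they show that the quotient of a suitable weighted blow-up of $V$ has only tame singularities. For $G=\bZ/p^2$, Tanno and Yasuda \cite{TY} studied $V/G$ through the wild McKay correspondence (see \cite{Tanno} for $\bZ/p^n$). No resolution was available to them, and one direction of their criterion for log terminality is stated under the hypothesis that a log resolution exists. Our main result shows that this hypothesis always holds.

\begin{introthm}[Theorem \ref{thm:resolution}]\label{intro:main}
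Let $G$ be a finite group whose Sylow $p$-subgroup is normal and cyclic of order dividing $p^2$; for instance, $G=\bZ/p^2$. Then $V/G$ admits a projective log resolution for every finite-dimensional representation $V$ of $G$ over $k$.
\end{introthm}

The centres that we blow up are canonical, so we only need the action to be linear in formal coordinates at each point. In particular, we also resolve the cyclic powers $M^m/(\bZ/m)$ of a smooth quasi-projective variety $M$ whenever $p^3\nmid m$ (Corollary \ref{cor:cyclic_powers}).

\medskip
Let us describe the difficulty. Let $\sigma$ generate $\bZ/p^2$, and put $\tau=\sigma^p$ and $\Delta=\sigma-1$. One would like to resolve $V/\langle\tau\rangle$ equivariantly and then apply the case of order $p$ again. However, the remaining action is no longer linear, even formally. This happens already for a single Jordan block of size $p+1$. Write its coordinates as $a,c_0,\dots,c_{p-1}$, with $\Delta a=c_0$, $\Delta c_j=c_{j+1}$ and $\Delta c_{p-1}=0$. Then $V/\langle\tau\rangle$ is an affine space with coordinates $z=a^p-c_{p-1}^{p-1}a$ and $c_0,\dots,c_{p-1}$, and
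\begin{equation}\label{eqn:model}
\Delta z=c_0^p-c_{p-1}^{p-1}c_0,\qquad \Delta c_j=c_{j+1}\ \ (j<p-1),\qquad \Delta c_{p-1}=0 .
\end{equation}
The fixed scheme of this action is not reduced, so no change of coordinates makes it linear.

Our main observation is that \eqref{eqn:model} is the only non-linearity that ever occurs. In Section \ref{section:first} we perform a weighted blow-up of the fixed locus of $\tau$, giving weight $j$ to the $j$-th member of each Jordan chain of $\tau$. These weights were used by Posva and Yasuda \cite{PY} for linear $\alpha_p$-actions, and by Fan and Li for linear $\bZ/p$-actions. As in \cite{FL}, we combine them with the regularity criterion of Kir\'aly and L\"utkebohmert \cite{KL}. This gives a smooth variety $Z_1$ with a $\bG_m$-action such that $[Z_1/\bG_m]$ is a stacky resolution of $V/\langle\tau\rangle$. We then prove:

\begin{introthm}[Theorem \ref{thm:normal_form}]
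At each of its fixed points, the action of $\sigma$ on $Z_1$ is formally isomorphic to the product of \eqref{eqn:model} with a linear $\bZ/p$-action.
\end{introthm}

In Section \ref{section:second} we resolve such actions with a second weighted blow-up. The $j$-th member of a linear chain now receives the weight $pj$, while $c_j$ receives the weight $pj+1$. The coordinates of the normal form depend on choices, but the resulting filtration does not, so the local centres glue. We obtain a smooth tame stack whose coarse space $W$ is projective and birational over $V/G$, and Theorem \ref{intro:main} follows by destackification.

The construction is explicit enough to compute discrepancies. If the Jordan blocks of $\sigma$ have sizes $d_\lambda+1$, put
\[
B_V=\sum_\lambda\sum_{j=0}^{d_\lambda}\lfloor j/p\rfloor,\qquad
D_V=\sum_\lambda\sum_{j=0}^{d_\lambda}\bigl(j-p\lfloor j/p\rfloor\bigr),\qquad
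C_V=pD_V+(p^2-p+1)B_V .
\]

\begin{introthm}[Theorem \ref{thm:discrepancies}]
Let $V$ be a faithful representation of $G=\bZ/p^2$ without pseudo-reflections. Then $W\to V/G$ has exactly two exceptional divisors, with discrepancies
\[
B_V-p\qquad\text{and}\qquad C_V-(p^3-p+1).
\]
\end{introthm}

By \cite{TY}, the stringy motive of $V/G$ converges precisely when these two numbers are non-negative.

We do not settle the case of $\bZ/p^n$ with $n\geq 3$; see Remark \ref{rmk:higher} and Question \ref{question}.

\section{Preliminaries}

\subsection{Notations and conventions}
Varieties are integral and quasi-projective over $k$, so their quotients by finite groups exist and are again varieties. Points are closed unless we say otherwise. A \emph{projective log resolution} is a projective birational morphism from a smooth variety whose exceptional locus is a simple normal crossings (snc) divisor.

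\emph{Coordinates} at a smooth point $x\in X$ are a regular system of parameters of $\widehat{\sO}_{X,x}$. We use the same letter for an automorphism $g$ of $X$ and for its action on functions. The \emph{fixed ideal} of $g$ is the ideal of its fixed scheme $X^g$. On a $g$-stable affine open subset, it is generated by the functions $g(f)-f$.

\begin{definition}
An action of a finite group $P$ on a smooth variety $X$ is \emph{formally linear} if at every $x\in X$ there are coordinates whose $k$-linear span is preserved by the stabilizer of $x$.
\end{definition}

Linear actions are formally linear, since translation by $x$ commutes with the stabilizer of $x$. So are the actions on $M^m$ by permutation of the factors, where $M$ is smooth: at $(x_1,\dots,x_m)$, use the same coordinates on the factors $i$ and $j$ whenever $x_i=x_j$.

\subsection{Weighted blow-ups}\label{section:weighted}
Let $X$ be a smooth variety. By a \emph{filtration} we mean a sequence of non-zero ideal sheaves $\sO_X=I_0\supseteq I_1\supseteq\cdots$ such that $I_mI_n\subseteq I_{m+n}$ and $\bigoplus_{m\geq0} I_m$ is a finitely generated $\sO_X$-algebra. We set $I_m=\sO_X$ for $m<0$. Finitely many ideals, each placed in a positive degree, \emph{generate} a filtration: $I_m$ is the sum of their products of total degree at least $m$.

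Given coordinates $x_1,\dots,x_d$ at $x$ and integral weights $w_i\geq0$, let $A_m\subseteq\widehat{\sO}_{X,x}$ be the ideal generated by the monomials of weight at least $m$. We call $I_\bullet$ \emph{regular} if at every $x\in V(I_1)$ there are coordinates and weights such that $I_m\widehat{\sO}_{X,x}=A_m$ for all $m$.

We work with the presentation of weighted blow-ups as $\bG_m$-quotients \cite{QR, Wlodarczyk}. Let $e$ be a variable. The \emph{cobordant blow-up} of $I_\bullet$, with \emph{parameter} $e$, is
\[
\widetilde X=\Spec_X\Bigl(\bigoplus_{m\in\bZ}I_me^{-m}\Bigr)\setminus V\Bigl(\bigoplus_{m>0}I_me^{-m}\Bigr).
\]
It is a variety with a $\bG_m$-action, and $\{e\neq0\}=(X\setminus V(I_1))\times\bG_m$. The stack $[\widetilde X/\bG_m]$ is the weighted blow-up of $I_\bullet$. It is proper over $X$, with coarse space $\Proj_X\bigoplus_{m\geq 0} I_m$. An automorphism of $X$ preserving $I_\bullet$ lifts canonically to $\widetilde X$; the lift fixes $e$ and commutes with $\bG_m$.

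Suppose that $I_\bullet$ is regular and that $x\in V(I_1)$. Over $\widehat{\sO}_{X,x}$, the above algebra becomes
\begin{equation}\label{eqn:chart}
\widehat{\sO}_{X,x}[e,x_1',\dots,x_d']/(x_i-e^{w_i}x_i').
\end{equation}
At a point $b\in\widetilde X$ above $x$, some $x_i'$ with $w_i>0$ is non-zero, and hence $e(b)=0$. The functions $e$ and $x_i'-x_i'(b)$ are coordinates at $b$. In particular, $\widetilde X$ is smooth and $de$ vanishes nowhere.

\subsection{Automorphisms of order $p$}\label{section:order_p}
Let $g$ be an automorphism of order $p$ of a smooth variety $X$, and write $\delta=g-1$. Then $\delta^p=0$, and
\begin{equation}\label{eqn:Leibniz}
\delta(fh)=\delta(f)h+f\delta(h)+\delta(f)\delta(h).
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{KL}}]\label{thm:KL}
Let $g$ be an automorphism of prime order of a regular local ring $R$. If the ideal generated by $(g-1)R$ is principal, then $R=R^g[y]$ for some $y\in R$, and $R^g$ is regular.
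\end{theorem}

\begin{lemma}\label{lemma:raise}
Let $x_1,\dots,x_d$ be coordinates at a fixed point of $g$, with weights $w_i\geq 0$, and let $n\geq1$. If $\delta x_i\in A_{w_i+n}$ for every $i$, then $\delta A_m\subseteq A_{m+n}$ for every $m\geq0$.
\end{lemma}
\begin{proof}
By \eqref{eqn:Leibniz} and induction on the degree, $\delta$ sends a monomial of weight $w$ into $A_{w+n}$. The claim follows because $\delta$ is $k$-linear and continuous, and the ideal $A_{m+n}$ is closed.
\end{proof}

In the situation of the lemma, the \emph{leading form} of $\delta x_i$ is the sum of those of its terms which have weight exactly $w_i+n$ and involve only variables of positive weight. It is a polynomial in these variables.

\begin{proposition}\label{prop:criterion}
Let $I_\bullet$ be a $g$-stable regular filtration with $V(I_1)=X^g$ as sets, and let $n\geq1$. Suppose that at every fixed point, $I_\bullet$ is defined by coordinates and weights such that:
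\begin{enumerate}
\item $\delta x_i\in A_{w_i+n}$ for every $i$;
\item the leading forms of the $\delta x_i$ have no common zero other than the origin.
\end{enumerate}
Then the fixed ideal of $g$ on $\widetilde X$ is $(e^n)$, the quotient $\widetilde X/\langle g\rangle$ is smooth, and the Jacobian ideal of $\widetilde X\to\widetilde X/\langle g\rangle$ is $(e^{n(p-1)})$.
\end{proposition}
\begin{proof}
The action is free on $\{e\neq0\}$. So consider a point $b\in\widetilde X$ above some $x\in X^g$, and work in the ring \eqref{eqn:chart}. By Lemma \ref{lemma:raise} we have $\delta\widehat{\sO}_{X,x}\subseteq A_n\subseteq(e^n)$. Moreover $\delta e=0$, and
\[
\delta x_i'=e^{-w_i}\delta x_i=e^n\psi_i,
\]
where $\psi_i(b)$ is the value at $x'(b)$ of the leading form of $\delta x_i$. By \eqref{eqn:Leibniz}, the fixed ideal is contained in $(e^n)$. By (2), some $\psi_i$ is a unit at $b$, so equality holds at $b$.

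Theorem \ref{thm:KL} shows that the quotient is smooth at the image of $b$, and that $\sO_{\widetilde X,b}$ is generated over its ring of invariants by one element $y$. Then $\delta y$ generates the fixed ideal, so $\delta y=e^nv$ with $v$ a unit. The Jacobian ideal is generated by $\prod_{i=1}^{p-1}(g^iy-y)$. Finally,
\[
g^iy-y=e^n(v+gv+\dots+g^{i-1}v),
\]
and the second factor takes the non-zero value $iv(b)$ at $b$.
\end{proof}

We will apply this criterion to the following two filtrations.

\begin{definition}\label{def:filtrations}
Let $\Spec R\subseteq X$ be a $g$-stable affine open subset, and let $\ff\subseteq R$ be the radical of the fixed ideal.
\begin{enumerate}
\item The filtration $I_\bullet(g)$ is generated by the ideals $(\delta^jR)$, placed in degree $j$, for $1\leq j\leq p-1$.
\item The filtration $J_\bullet(g)$ is generated by the ideals $(\delta^jR)$, placed in degree $pj$, for $1\leq j\leq p-1$, together with the ideals $(\delta^j\ff)$, placed in degree $pj+1$, for $0\leq j\leq p-1$.
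\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:canonical}
These rules define filtrations on $X$, and $V(I_1(g))=V(J_1(g))=X^g$ as sets. Both filtrations are preserved by every automorphism of $X$ normalizing $\langle g\rangle$. At a fixed point $x$, their completions are obtained by applying the same rules to $\widehat{\sO}_{X,x}$.
\end{lemma}
\begin{proof}
The operator $\delta$ is $R^g$-linear. So the ideals $(\delta^jR)$ and $(\delta^j\ff)$ are compatible with localization at invariant functions, and they glue. They are all contained in $\ff$, and $(\delta R)$ is the fixed ideal, which gives the statement about zero loci.

For $p\nmid i$, the element $g^i-1$ is the product of $\delta$ with a unit of $\mathbb{F}_p[\langle g\rangle]$. Such a unit maps $R$ onto $R$ and $\ff$ onto $\ff$. Hence the filtrations depend only on the group $\langle g\rangle$.

If $x$ is fixed and $S$ is the completion of $R^g$ at the image of $x$, then $\widehat{\sO}_{X,x}=R\otimes_{R^g}S$, and $\delta$ is $S$-linear on this ring. Also, $\ff\widehat{\sO}_{X,x}$ is radical because $R$ is excellent. The last statement follows.
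\end{proof}

\subsection{Tame stacks}
Our weights may be divisible by $p$, so we need tame stacks in the sense of \cite{AOV}: algebraic stacks with finite inertia and linearly reductive stabilizers. If a torus $T$ acts properly on a variety $X$, then $[X/T]$ is a separated tame stack. We write $X/T$ for its coarse space. The morphism $X\to X/T$ is affine, and is given by taking invariants.

\begin{lemma}\label{lemma:coarse}
Let a torus $T$ act properly on a smooth variety $X$, and assume that $X/T$ is quasi-projective.
\begin{enumerate}
\item If $\widetilde X$ is the cobordant blow-up of a $T$-stable filtration, then $T\times\bG_m$ acts properly on $\widetilde X$, and $\widetilde X/(T\times\bG_m)\to X/T$ is projective and birational.
\item If a finite group $\Gamma$ acts on $X$ and commutes with $T$, then $T$ acts properly on $X/\Gamma$, and $(X/\Gamma)/T=(X/T)/\Gamma$.
\end{enumerate}
\end{lemma}
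\begin{proof}
(1) The stack $[\widetilde X/(T\times\bG_m)]$ is a weighted blow-up of $[X/T]$, so it is separated. \'Etale locally on $X/T$, the stack $[X/T]$ has the form $[\Spec R/H]$ with $H$ finite and linearly reductive \cite[Theorem 3.2]{AOV}. Over such a chart, the coarse space of the weighted blow-up is $\Proj\bigoplus_m I_m^H$. So globally it is the relative $\Proj$ of a finitely generated algebra of non-zero ideals on $X/T$.

(2) The action of $T\times\Gamma$ on $X$ is proper, so the composition
\[
T\times\Gamma\times X\longrightarrow X\times X\longrightarrow X/\Gamma\times X/\Gamma
\]
is proper. It factors through a surjection onto $T\times X/\Gamma$. Therefore $T\times X/\Gamma\to X/\Gamma\times X/\Gamma$ is proper. Both iterated quotients are obtained by taking invariants under $T\times\Gamma$.
\end{proof}

We will use destackification in the following form. It is \cite[Theorem 1.2]{Bergh} when the stabilizers are diagonalizable, which suffices for abelian $G$. The extension to all tame stacks is in \cite{BR}.

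\begin{theorem}\label{thm:Bergh}
Let $\sW$ be a smooth tame stack of finite type over $k$, with an ordered snc divisor $\sE$. There is a composition $\sY\to\sW$ of blow-ups with smooth centres and root constructions along smooth divisors, with the following property. Let $\sF\subset\sY$ be the union of the preimages of $\sE$ and of all the centres. Then the coarse space of $\sY$ is smooth, and the image of $\sF$ in it is an snc divisor. The construction is functorial for smooth stabilizer-preserving morphisms.
\end{theorem}

On coarse spaces, blow-ups induce projective morphisms and root constructions induce isomorphisms. Moreover, an open subscheme $U\subseteq\sW\setminus\sE$ is left unchanged, by functoriality for $U\to\sW$ and $U\to\Spec k$.

\section{The quotient by the subgroup of order $p$}\label{section:first}

\subsection{Notations}\label{section:setup}
Let $G$ be a finite group acting faithfully on a smooth variety $X$. We assume that its Sylow $p$-subgroup $P=\langle\sigma\rangle$ is normal and cyclic of order $p^2$, and that the action of $P$ is formally linear. We put
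\[
\tau=\sigma^p,\qquad \Delta=\sigma-1,\qquad\text{so that}\quad \tau-1=\Delta^p.
\]

\subsection{The first weighted blow-up}
Let $X_1$ be the cobordant blow-up of $I_\bullet(\tau)$, with parameter $s$, and let $Z_1=X_1/\langle\tau\rangle$. By Lemma \ref{lemma:canonical}, the group $G\times\bG_m$ acts on both. For representations, the next statement is a form of the result of \cite[\S 3.2]{FL}.

\begin{proposition}\label{prop:first}
The filtration $I_\bullet(\tau)$ is regular, the fixed ideal of $\tau$ on $X_1$ is $(s)$, and $Z_1$ is smooth. The Jacobian ideal of $X_1\to Z_1$ is $(s^{p-1})$.
\end{proposition}
\begin{proof}
Write $\delta=\tau-1$. At a fixed point of $\tau$, choose coordinates that form Jordan chains
\[
t_{\alpha,0},\quad t_{\alpha,1}=\delta t_{\alpha,0},\quad t_{\alpha,2}=\delta^2t_{\alpha,0},\quad\dots,
\]
where $\delta$ kills the last member of each chain. Give $t_{\alpha,j}$ the weight $j$. Lemma \ref{lemma:raise} applies with $n=1$, so the image of $\delta^j$ lies in $A_j$. Hence the completion of $I_m(\tau)$ is contained in $A_m$. The reverse inclusion holds because $t_{\alpha,j}$ lies in the image of $\delta^j$. The non-zero leading forms of the $\delta t_{\alpha,j}$ are exactly the variables of positive weight. We conclude by Proposition \ref{prop:criterion}.
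\end{proof}

\subsection{Local form of the remaining action}
The automorphism $\sigma$ acts on $Z_1$ with order $p$, and $s$ is a $\sigma$-invariant function on $Z_1$.

Let $q\in Z_1$ be a fixed point of $\sigma$, and let $b\in X_1$ be a point above it. Then $\sigma b=\tau^ib$ for some $i$. Since $\sigma\tau^{-i}$ generates $P$, the point $b$ is fixed by $P$. So is its image $x\in X$. Choose coordinates $x_{\lambda,j}$ at $x$, with $0\leq j\leq d_\lambda\leq p^2-1$, such that $\Delta x_{\lambda,j}=x_{\lambda,j+1}$. Here and below, a variable whose second index exceeds its range is understood to be zero.

We cut each Jordan block into \emph{rows}. For $0\leq pi\leq d_\lambda$, the row $\alpha=(\lambda,i)$ consists of the variables $x_{\lambda,pi+j}$ with
\[
0\leq j\leq r_\alpha:=\min(p-1,\,d_\lambda-pi).
\]

\begin{theorem}\label{thm:normal_form}
There are a row $\alpha_0$ with $r_{\alpha_0}=p-1$, and coordinates
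\[
z,\qquad c_0,\dots,c_{p-1},\qquad u_{\alpha,j}\quad(\alpha\neq\alpha_0,\ 0\leq j\leq r_\alpha)
\]
at $q\in Z_1$, such that $c_{p-1}=s$ and
\[
\Delta z=c_0^p-s^{p-1}c_0,\qquad \Delta c_j=c_{j+1}\ \ (j<p-1),\qquad\Delta s=0,\qquad \Delta u_{\alpha,j}=u_{\alpha,j+1}.
\]
\end{theorem}

\begin{proof}
Let $(A,\fm)$ be the complete local ring of $X_1$ at $b$, so that $\widehat{\sO}_{Z_1,q}=A^\tau$. We will embed $\tau$ in a formal additive group that commutes with $\sigma$, and use a slice for this group to correct the first variable of each row.

\smallskip
\emph{Step 1: coordinates at $b$.} We have $(\tau-1)x_{\lambda,j}=x_{\lambda,j+p}$. By the proof of Proposition \ref{prop:first}, the filtration $I_\bullet(\tau)$ gives $x_{\lambda,j}$ the weight $\lfloor j/p\rfloor$. Put
\[
y_{\lambda,j}=s^{-\lfloor j/p\rfloor}x_{\lambda,j},\qquad \eta_{\lambda,j}=y_{\lambda,j}(b)\in k.
\]
Then $A$ is the power series ring in $s$ and the $y_{\lambda,j}-\eta_{\lambda,j}$, and
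\begin{equation}\label{eqn:action_y}
\Delta y_{\lambda,j}=\begin{cases}y_{\lambda,j+1}&\text{if }p\nmid j+1,\\ s\,y_{\lambda,j+1}&\text{if }p\mid j+1,\end{cases}
\qquad\qquad \tau y_{\lambda,j}=y_{\lambda,j}+s\,y_{\lambda,j+p}.
\end{equation}
As $b$ is fixed by $\sigma$, we have $\eta_{\lambda,j}=0$ whenever $p\nmid j$. On the other hand, some $\eta_{\lambda,j}$ with $j\geq p$ is non-zero, by the definition of the cobordant blow-up. So we can choose a row $\alpha_0=(\lambda_0,i_0)$ such that
\[
\eta:=\eta_{\lambda_0,pi_0+p}\neq0.
\]
This row is not the last one of its block, so $r_{\alpha_0}=p-1$.

\smallskip
\emph{Step 2: a formal additive group.} For $0\leq h<p$ and a variable $w$, put
\[
\beta_h(w)=\frac{w(w-s)\cdots(w-(h-1)s)}{h!},
\]
so that $\beta_0=1$. Define a continuous $k$-algebra homomorphism $\rho_w\colon A\to A[[w]]$ by
\[
\rho_w(s)=s,\qquad \rho_w(y_{\lambda,j})=\sum_{h=0}^{p-1}\beta_h(w)\,y_{\lambda,j+ph}.
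\]
We let $\rho_w$ and $\sigma$ act on power series over $A$ through their coefficients. Then $\rho_0=\mathrm{id}$, and:
\begin{enumerate}
\item[(a)] $\rho_w\rho_{w'}=\rho_{w+w'}$. This follows from Vandermonde's identity $\beta_h(w+w')=\sum_{i=0}^h\beta_i(w)\beta_{h-i}(w')$ for $h<p$, and from the vanishing of $y_{\lambda,j+ph}$ for $h\geq p$.
\item[(b)] $\rho_w\sigma=\sigma\rho_w$. Indeed, by \eqref{eqn:action_y} the $k[s]$-linear shift $y_{\lambda,j}\mapsto y_{\lambda,j+p}$ commutes with $\Delta$ on $\bigoplus k[s]\,y_{\lambda,j}$.
\item[(c)] Substituting $w=s$ in $\rho_w$ gives $\tau$. Indeed, $\beta_1(s)=s$ and $\beta_h(s)=0$ for $h\geq2$.
\end{enumerate}
We say that $f\in A$ is \emph{$\rho$-invariant} if $\rho_w(f)=f$. By (c), such an $f$ is $\tau$-invariant, which means that $\Delta^pf=0$.

\smallskip
\emph{Step 3: a slice.} We follow the classical slice construction for additive group actions. Consider
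\[
F(w)=\rho_w(y_{\lambda_0,pi_0}-\eta_{\lambda_0,pi_0})\in A[w].
\]
We have $F(0)\in\fm$ and $F'(0)\equiv\eta\pmod\fm$. By Hensel's lemma, there is a unique $a\in\fm$ with $F(-a)=0$. Applying $\rho_w$ to this equation and using (a), we get $F(w-\rho_w(a))=0$. But $-a$ is also the only root of $F$ in the maximal ideal of $A[[w]]$. Hence
\begin{equation}\label{eqn:slice}
\rho_w(a)=a+w,\qquad\text{and in particular}\quad \tau a=a+s.
\end{equation}
For $f\in A$, let $\pi(f)\in A$ be the result of substituting $w=-a$ in $\rho_w(f)$. This element is $\rho$-invariant, because by (a) and \eqref{eqn:slice}
\[
\rho_w(\pi(f))=\rho_{w+w'}(f)\big|_{w'=-a-w}=\pi(f).
\]

\smallskip
\emph{Step 4: new Jordan chains.} For $0\leq j\leq p-1$, put $c_j=\Delta^{j+1}a$. By (b) and \eqref{eqn:slice}, the element $c_0=\sigma a-a$ is $\rho$-invariant. So all the $c_j$ are $\tau$-invariant. Moreover
\[
c_{p-1}=\Delta^pa=\tau a-a=s.
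\]
For a row $\alpha=(\lambda,i)\neq\alpha_0$ and $0\leq j\leq r_\alpha$, put
\[
u_{\alpha,j}=\Delta^j\,\pi(y_{\lambda,pi}-\eta_{\lambda,pi}).
\]
These elements are also $\tau$-invariant. We claim that $\Delta u_{\alpha,r_\alpha}=0$. If $r_\alpha=p-1$, this is the equality $\Delta^pu_{\alpha,0}=0$. Otherwise $\alpha$ is the last row of its block. For a last row, $y_{\lambda,pi}$ is already $\rho$-invariant, so that
\begin{equation}\label{eqn:last_row}
u_{\alpha,j}=y_{\lambda,pi+j}-\eta_{\lambda,pi+j}.
\end{equation}
The claim then follows from $\Delta y_{\lambda,d_\lambda}=0$.

\smallskip
\emph{Step 5: the elements $a$, $c_j$ and $u_{\alpha,j}$ are coordinates at $b$.} They all lie in $\fm$. We denote classes in $\fm/\fm^2$ by a bar, and write $\bar y_{\lambda,j}$ for the class of $y_{\lambda,j}-\eta_{\lambda,j}$. Since $\beta_h(-a)\in\fm^2$ for $h\geq2$, for every row $(\lambda,i)$ the class of $\pi(y_{\lambda,pi}-\eta_{\lambda,pi})$ is
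\[
\bar y_{\lambda,pi}-\eta_{\lambda,pi+p}\,\bar a.
\]
For the row $\alpha_0$ this class is zero, by the definition of $a$. Thus $\bar a=\eta^{-1}\bar y_{\lambda_0,pi_0}$. Applying powers of $\Delta$ and using \eqref{eqn:action_y}, we find
\[
\bar c_{j-1}=\eta^{-1}\bar y_{\lambda_0,pi_0+j}\quad(1\leq j\leq p-1),\qquad \bar c_{p-1}=\bar s,
\]
and, for $\alpha=(\lambda,i)\neq\alpha_0$,
\[
\bar u_{\alpha,j}=\bar y_{\lambda,pi+j}-\eta_{\lambda,pi+p}\,\eta^{-1}\,\bar y_{\lambda_0,pi_0+j}\qquad(0\leq j\leq r_\alpha).
\]
Together with $\bar a$, these classes form a basis of $\fm/\fm^2$.

\smallskip
\emph{Step 6: the quotient.} We now know that $A=k[[a,c_j,u_{\alpha,j}]]$, that $\tau$ fixes the $c_j$ and the $u_{\alpha,j}$, and that $\tau a=a+s$. Put $z=a^p-s^{p-1}a$. The subring $k[[z,c_j,u_{\alpha,j}]]$ is normal and is contained in $A^\tau$, and $A$ is free of rank $p$ over it. So it equals $A^\tau$. Finally, $\sigma a=a+c_0$ and $\sigma s=s$, which gives $\Delta z=c_0^p-s^{p-1}c_0$.
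\end{proof}

\section{Resolution of the quotient}\label{section:second}

We keep the notations of Section \ref{section:setup}.

\subsection{The second weighted blow-up}
We apply Definition \ref{def:filtrations} to the automorphism $\sigma$ of $Z_1$, which has order $p$. Let $X_2$ be the cobordant blow-up of $J_\bullet(\sigma)$ on $Z_1$, with parameter $e$, and let $Z_2=X_2/\langle\sigma\rangle$.

\begin{proposition}\label{prop:second}
The filtration $J_\bullet(\sigma)$ is regular. In the coordinates of Theorem \ref{thm:normal_form}, it is defined by the weights
\begin{equation}\label{eqn:weights}
\operatorname{wt}(z)=0,\qquad \operatorname{wt}(c_j)=pj+1,\qquad \operatorname{wt}(u_{\alpha,j})=pj.
\end{equation}
The fixed ideal of $\sigma$ on $X_2$ is $(e^p)$, and $Z_2$ is smooth. The Jacobian ideal of $X_2\to Z_2$ is $(e^{p(p-1)})$.
\end{proposition}
\begin{proof}
Let $q\in Z_1$ be a fixed point, and let $A_m\subseteq\widehat{\sO}_{Z_1,q}$ be the ideals defined by the weights \eqref{eqn:weights}. The monomial $c_0^p$ has weight $p$, while $s^{p-1}c_0$ has weight
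\[
(p-1)(p^2-p+1)+1>p.
\]
So $\Delta$ raises the weight of every coordinate by at least $p$. By Lemma \ref{lemma:raise}, we have $\Delta A_m\subseteq A_{m+p}$ for all $m\geq0$.

The fixed ideal at $q$ is generated by $c_0^p,c_1,\dots,c_{p-1}$ and the $u_{\alpha,j}$ with $j\geq1$. Its radical is therefore $A_1$. Since $\Delta^jA_0\subseteq A_{pj}$ and $\Delta^jA_1\subseteq A_{pj+1}$, the completion of $J_m(\sigma)$ is contained in $A_m$. Conversely, $u_{\alpha,j}=\Delta^ju_{\alpha,0}$ lies in the completion of $J_{pj}(\sigma)$. Likewise $c_j=\Delta^jc_0$ lies in the completion of $J_{pj+1}(\sigma)$, because $c_0\in A_1$. This proves the first two statements.

The non-zero leading forms of $\Delta z$, $\Delta c_j$ and $\Delta u_{\alpha,j}$ are
\[
c_0^p,\qquad c_1,\dots,c_{p-1},\qquad u_{\alpha,j}\quad(j\geq1).
\]
They vanish simultaneously only if all the variables of positive weight vanish. We conclude by Proposition \ref{prop:criterion}, with $n=p$.
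\end{proof}

The proposition shows that $s$ is a global section of $J_{p^2-p+1}(\sigma)$. So
\[
s'=s/e^{p^2-p+1}
\]
is a regular function on $X_2$. Both $s'$ and $e$ are $G$-invariant, and in particular they descend to $Z_2$.

\begin{lemma}\label{lemma:snc}
The divisors $\{s'=0\}$ and $\{e=0\}$ of $Z_2$ are smooth and meet transversally.
\end{lemma}
\begin{proof}
It suffices to show that $ds'\wedge de$ vanishes nowhere on $Z_2$, and this can be checked after pulling back to $X_2$. At a point with $e=0$, the function $s'$ is the variable $c_{p-1}'$ of the chart \eqref{eqn:chart}, so the claim holds there. The locus $\{e\neq0\}$ is open in $Z_1\times\bG_m$, and on it $ds'\wedge de$ is a unit multiple of $ds\wedge de$. Now $ds$ vanishes nowhere on $Z_1$, because its pullback to $X_1$ vanishes nowhere.
\end{proof}

\subsection{The stacky resolution}
By Lemma \ref{lemma:canonical}, the filtration $J_\bullet(\sigma)$ is preserved by $G\times\bG_m$. So $G\times T$ acts on $X_2$, where $T=\bG_m^2$, and $(G/P)\times T$ acts on $Z_2$.

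\begin{notation}\label{notation:W}
We let $\sW=[Z_2/((G/P)\times T)]$. We denote by $\sE_1$ and $\sE_2$ the divisors of $\sW$ defined by $s'$ and by $e$, respectively.
\end{notation}

\begin{proposition}\label{prop:stack}
The stack $\sW$ is smooth and tame, and $\sE_1+\sE_2$ is an snc divisor. The stabilizers of $\sW$ are diagonalizable if $G/P$ is abelian. Its coarse space $W$ is projective and birational over $X/G$. If $X^\circ=X\setminus X^\tau$, then
\[
\sW\setminus(\sE_1\cup\sE_2)=[(X^\circ/P)/(G/P)].
\]
\end{proposition}
\begin{proof}
Starting with the trivial torus, we apply the two parts of Lemma \ref{lemma:coarse} alternately to $X$, $X_1$, $Z_1$ and $X_2$. We find that the torus actions on $X_1$, $Z_1$, $X_2$ and $Z_2$ are proper, and that
\[
X_1/\bG_m\longrightarrow X
\qquad\text{and}\qquad
X_2/T\longrightarrow Z_1/\bG_m=(X_1/\bG_m)/\langle\tau\rangle
\]
are projective and birational. Hence $\sW$ is separated, and its coarse space is the variety $W=(X_2/T)/G$. The morphism $W\to X/G$ is proper and birational. It is projective because $W$ is quasi-projective.

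The stabilizers of $\sW$ are finite subgroup schemes of $(G/P)\times T$. As $p\nmid|G/P|$, they are linearly reductive, and they are diagonalizable if $G/P$ is abelian. The statements about smoothness follow from Proposition \ref{prop:second} and Lemma \ref{lemma:snc}.

Finally, the open subset $\{s\neq0\}$ of $Z_1$ is $(X^\circ/\langle\tau\rangle)\times\bG_m$, and $\sigma$ has no fixed point on it. So the open subset $\{s'e\neq0\}=\{s\neq0\}$ of $Z_2$ is $(X^\circ/P)\times T$.
\end{proof}

\subsection{Log resolutions}
We are now ready to prove the main theorem.

\begin{theorem}\label{thm:resolution}
Let a finite group $G$ act faithfully on a smooth quasi-projective variety $X$. Assume that the Sylow $p$-subgroup $P$ of $G$ is normal and cyclic of order dividing $p^2$, and that its action is formally linear. Then $X/G$ admits a projective log resolution which is an isomorphism over the image of the locus where $G$ acts freely.
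\end{theorem}
\begin{proof}
If $|P|=p^2$, take $\sW$ and $\sE=\sE_1+\sE_2$ as in Notation \ref{notation:W}. If $|P|=p$, apply the construction of Proposition \ref{prop:first} to a generator of $P$, and take $\sW=[Z_1/((G/P)\times\bG_m)]$ and $\sE=\{s=0\}$. If $P$ is trivial, take $\sW=[X/G]$ and $\sE=\emptyset$. In each case, Proposition \ref{prop:stack} or its proof shows the following: $\sW$ is smooth and tame, $\sE$ is snc, the coarse space $W$ is projective and birational over $X/G$, and the coarse space of $\sW\setminus\sE$ is an open subset of $X/G$.

Let $\sY\to\sW$ and $\sF$ be given by Theorem \ref{thm:Bergh}. Let $Y$ be the coarse space of $\sY$, and let $F\subset Y$ be the image of $\sF$. Then $Y$ is smooth, and $f\colon Y\to X/G$ is projective and birational. The quotient of the free locus is an open subscheme of $\sW\setminus\sE$, so $f$ is an isomorphism over it.

The restriction of $f$ to $Y\setminus F$ is an open immersion, so the exceptional locus of $f$ is contained in the snc divisor $F$. This locus has pure codimension one, because $X/G$ is normal and $\bQ$-factorial. It is therefore a union of components of $F$.
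\end{proof}

Theorem \ref{intro:main} follows by replacing $G$ with its image in $\mathrm{GL}(V)$.

\begin{corollary}\label{cor:cyclic_powers}
Let $M$ be a quasi-projective variety that admits a projective resolution of singularities, and let $m\geq1$ be an integer not divisible by $p^3$. Then the cyclic power $M^m/(\bZ/m)$ admits a projective resolution of singularities.
\end{corollary}
\begin{proof}
We may assume that $\dim M>0$. Let $N\to M$ be a projective resolution. Then $N^m/(\bZ/m)\to M^m/(\bZ/m)$ is projective and birational, and Theorem \ref{thm:resolution} applies to $N^m$.
\end{proof}

\section{Discrepancies of linear $\bZ/p^2$-quotients}

In this section $G=P=\bZ/p^2$, and $X=V$ is a faithful representation with Jordan coordinates $x_{\lambda,j}$. The numbers $B_V$, $C_V$ and $D_V$ are those of the Introduction; $C_V$ is denoted by $C_V^>$ in \cite{TY}. We assume that $G$ contains no pseudo-reflection. Then $V\to V/G$ is \'etale in codimension one, so the invariant form $\omega=\bigwedge dx_{\lambda,j}$ generates the canonical sheaf of $V/G$.

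Here $X_1$ is an open subset of the affine space with coordinates $s$ and $y_{\lambda,j}=s^{-\lfloor j/p\rfloor}x_{\lambda,j}$. By \eqref{eqn:action_y}, the fixed locus of $\sigma$ on $X_1$ is cut out by $s$ and the $y_{\lambda,j}$ with $p\nmid j$. It is non-empty and irreducible, and so is $V^\tau$. Hence $\sE_1$ and $\sE_2$ are irreducible. Their images $E_1,E_2\subset W$ lie over $V^\tau/G$, so they are exactly the exceptional divisors of $W\to V/G$.

\begin{lemma}\label{lemma:generically_free}
The torus $T$ acts freely at the generic points of the divisors $\{s'=0\}$ and $\{e=0\}$ of $Z_2$.
\end{lemma}
\begin{proof}
We grade functions by $\deg s=(1,0)$ and $\deg e=(0,1)$, with the functions on $V$ in degree zero. It suffices to find, at each generic point, homogeneous units whose degrees generate $\bZ^2$.

Choose $\lambda$ with $d_\lambda\geq p$, and write $d_\lambda=pi+r$ with $1\leq i\leq p-1$ and $0\leq r\leq p-1$. Consider the $G$-invariant functions
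\[
f_1=\prod_{g\in G}g(y_{\lambda,p}),\qquad f_2=y_{\lambda,d_\lambda}/e^{pr},
\]
of degrees $(-p^2,0)$ and $(-i,-pr)$. Both are units at the generic point of $\{s'=0\}$. So is $e$, which settles the case of this divisor.

We turn to $\{e=0\}$. The function $f_1$ does not vanish at a general fixed point of $\sigma$ on $Z_1$, so it is a unit at the generic point of this divisor. The same argument applies to $f_2$ if $r=0$. If $r>0$, then by \eqref{eqn:last_row} the function $y_{\lambda,d_\lambda}$ is a coordinate of weight $pr$ in \eqref{eqn:weights}, so $f_2$ is again a unit. The function $s'$ is a third unit. Finally, $J_1(\sigma)$ is generated by homogeneous local sections. Since $c_0$ has weight one, one of these sections, say $h$, vanishes to order exactly one along $\{e=0\}\subset X_2$. The norm $f_3$ of $h/e$ from $X_2$ to $Z_2$ is a unit whose degree has second component $-p$.

The degrees of $f_2$ and $s'$ generate $\bZ^2$ modulo $p$. Those of $f_1$ and $f_3$ generate it modulo every other prime. So the four degrees generate $\bZ^2$.
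\end{proof}

\begin{theorem}\label{thm:discrepancies}
We have
\[
a(E_1;V/G)=B_V-p\qquad\text{and}\qquad a(E_2;V/G)=C_V-(p^3-p+1).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:generically_free}, the morphism $Z_2\to W$ is a $T$-torsor over the generic points of $E_1$ and $E_2$. So the two discrepancies are the orders of the $T$-invariant form
\[
\Omega=\omega\wedge\frac{ds}{s}\wedge\frac{de}{e}
\]
along the divisors $\{s'=0\}$ and $\{e=0\}$ of $Z_2$.

The weights of the first blow-up add up to $B_V$. So on $X_1$, the form $\omega\wedge ds/s$ is $s^{B_V-1}$ times a generator of the canonical sheaf. By Proposition \ref{prop:first}, on $Z_1$ it is $s^{B_V-p}$ times a generator.

In Theorem \ref{thm:normal_form}, the chain $c_0,\dots,c_{p-1}$ replaces a row of length $p$. So the weights \eqref{eqn:weights} add up to $pD_V+p$, and on $X_2$ the form $\Omega$ is $s^{B_V-p}e^{pD_V+p-1}$ times a generator. By Proposition \ref{prop:second}, passing to $Z_2$ divides this factor by $e^{p(p-1)}$. Now substitute $s=s'e^{p^2-p+1}$. The order of $\Omega$ along $\{s'=0\}$ is $B_V-p$, and its order along $\{e=0\}$ is
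\[
(p^2-p+1)(B_V-p)+pD_V+p-1-p(p-1)=C_V-(p^3-p+1).\qedhere
\]
\end{proof}

\begin{corollary}
The variety $V/G$ is log terminal if and only if $B_V\geq p$ and $C_V\geq p^3-p+1$.
\end{corollary}
\begin{proof}
The sufficiency of the inequalities is due to Tanno and Yasuda \cite[\S1]{TY}, who also proved their necessity assuming that a log resolution exists. That assumption holds by Theorem \ref{thm:resolution}. Necessity also follows directly from Theorem \ref{thm:discrepancies}.
\end{proof}

\begin{example}
Let $p=2$, and let $V$ be the regular representation of $\bZ/4$. The ring of invariants is Bertin's example of a factorial ring that is not Cohen--Macaulay \cite{Bertin}. Here $B_V=D_V=2$ and $C_V=10$. So $E_1$ is crepant, and $E_2$ has discrepancy $3$.
\end{example}

We end with a comment on larger cyclic groups.

\begin{remark}\label{rmk:higher}
Let $\bZ/p^n$ act linearly and faithfully on $V$, with $n\geq3$. Our two blow-ups, applied to the subgroup of order $p^2$, are equivariant for the whole group. They yield a smooth variety $Z_2$ with commuting actions of $T$ and $\bZ/p^{n-2}$. We do not have an analogue of Theorem \ref{thm:normal_form} for this last action. The proof of that theorem starts from linear coordinates, which are not available on $Z_1$.
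\end{remark}

\begin{question}\label{question}
Does every linear quotient by $\bZ/p^n$, with $n\geq3$, admit a resolution of singularities?
\end{question}

\end{document}
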